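\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\k{{\Bbbk}}
\def\C{{\mathbb C}}
\def\F{{\overline{\mathbb F}_p}}
\def\O{{\mathbb O}}
\def\cO{{\overline{\mathbb O}}}
\def\g{{\mathfrak g}}
\def\gl{{\mathfrak{gl}}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\z{{\mathfrak z}}
\def\fc{{\mathfrak c}}
\def\ft{{\mathfrak t}}
\def\fv{{\mathfrak v}}
\def\fP{{\mathfrak P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\Q{{\mathcal Q}}
\def\cH{{\mathcal H}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
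\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\Lie{\operatorname{Lie}}
\def\Spec{\operatorname{Spec}}
\def\Quant{\operatorname{Quant}}

\title[Filtered quantizations of nilpotent orbit closures]{All filtered quantizations of normal nilpotent orbit closures in positive characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be $\GL_N$ in any characteristic $p>0$, or a simple group of type other than {\sf A} in good characteristic. We classify all filtered quantizations of every normal nilpotent coadjoint orbit closure of $G$, with no equivariance assumption. The Hamiltonian quantizations form an affine space, and all others are obtained by substituting elements of the $p$-centre for its coordinates. We show that a quantization is Hamiltonian exactly when it has a central character, and we find the precise range of $p$ in which this is automatic. This extends the classification of Hamiltonian quantizations for $\GL_N$ due to Ambrosio, Topley and Westaway.
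\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the paper}

Fix an algebraically closed field $\k$ of characteristic $p>0$. Throughout, $G$ is either $\GL_N$, with $p$ arbitrary, or a simple algebraic group not of type {\sf A}, with $p$ good. Put $\g=\Lie G$ and $S=S(\g)=\k[\g^*]$. Let $\O\subseteq\g^*$ be a non-zero nilpotent orbit and write
$$A=\k[\cO]=S/I.$$
We place $\g$ in degree $1$, so that $A$ is a graded Poisson algebra with bracket of degree $-1$.

A {\em filtered quantization} of $A$ is a filtered algebra $\A=\bigcup_{i\ge0}\A_i$ with $[\A_i,\A_j]\subseteq\A_{i+j-1}$, together with a graded Poisson isomorphism $\iota:A\to\gr\A$. A {\em quantum comoment map} is a filtered homomorphism $\Phi:U(\g)\to\A$ for which $\gr\Phi$ is the composite $S\to A\to\gr\A$. Let $\Quant^\g A$ be the set of isomorphism classes of triples $(\A,\iota,\Phi)$. A triple is {\em Hamiltonian} if the adjoint action of $G$ descends along $\Phi$ to $\A$. The Hamiltonian triples form a subset $\Quant^GA\subseteq\Quant^\g A$.

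For $G=\GL_N$, Ambrosio, Topley and Westaway \cite{ATW} constructed a bijection
\begin{equation}\label{eq:ATW}
\z^*/W(\g_0)_\bullet\xrightarrow{\ \sim\ }\Quant^GA,
\end{equation}
where $\z^*$ is the space of characters of a Levi subalgebra $\g_0$ attached to $\O$ and $W(\g_0)$ is its relative Weyl group. They also showed that Hamiltonian quantizations have central characters. (Their degrees are twice ours, which changes nothing.)

In characteristic zero all two-sided ideals of $U(\g)$ are $G$-stable, so every quantization is Hamiltonian. This is false in characteristic $p$, and \eqref{eq:ATW} may describe only a small part of $\Quant^\g A$. The purpose of this paper is to remove both the Hamiltonian assumption and the restriction to type {\sf A}.

\subsection{Statement of the results}

Identify $\g^*$ with $\g$ by an invariant form and pick $e\in\O$. A cocharacter associated to $e$ grades the abelianisation $\fc=\g^e/[\g^e,\g^e]$. The {\em degrees of $\O$} are the positive integers $d_1,\dots,d_r$ such that the weights on $\fc^{G^e}$ are
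$$2d_1-2,\ \dots,\ 2d_r-2.$$
They are the same as over $\C$ (Lemma~\ref{L:abelianisation}). For the $\GL_N$-orbit with partition $\lambda_1\ge\lambda_2\ge\cdots$ they are the numbers $1,2,\dots,\lambda_j-\lambda_{j+1}$, taken for all $j$. These are the degrees of the reflection group $W(\g_0)$ on $\z^*$.

Let $\xi:S\to U(\g)$ be the $p$-semilinear ring homomorphism with $\xi(x)=x^p-x^{[p]}$ for $x\in\g$. Its image is the $p$-centre $Z_p(\g)$. We identify $A$ with a fixed graded complement to $I$ in $S$, so that $\xi(a)$ makes sense for $a\in A$. We write $A_{<c}=\bigoplus_{j<c}A_j$.

\begin{Theorem}\label{T:main}
Suppose that $\cO$ is normal. There is an algebra $\D$, with a homomorphism $U(\g)\to\D$ and a central polynomial subalgebra $\k[b_1,\dots,b_r]$ over which $\D$ is free, such that the following hold.
\begin{enumerate}
\item There is a bijection
$$\bigoplus_{i=1}^rA_{<d_i/p}\xrightarrow{\ \sim\ }\Quant^\g A,\qquad(a_1,\dots,a_r)\longmapsto\D/\big(b_1-\xi(a_1),\dots,b_r-\xi(a_r)\big).$$
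Each of these algebras is a quotient of $U(\g)$, and carries the quotient filtration.
\item The quantization attached to $(a_1,\dots,a_r)$ is Hamiltonian if and only if all $a_i$ are constants. In particular $\Quant^GA\cong\k^r$.
\end{enumerate}
\end{Theorem}

All $\GL_N$-orbit closures are normal \cite{Do}, so the theorem covers every orbit and every prime considered in \cite{ATW}. There \eqref{eq:ATW} accounts for the constant tuples. Our second result needs no normality. Its first part shows that Theorem~\ref{T:main} lists all filtered quantizations, and its second part contains a converse to the statement on central characters in \cite{ATW}.

\begin{Theorem}\label{T:second}
Let $\O$ be any non-zero nilpotent orbit.
\begin{enumerate}
\item Every filtered quantization of $A$ has a quantum comoment map. It is unique if $G$ is simple. If $G=\GL_N$, its restriction to $\g$ is unique up to adding a multiple of the trace.
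\item A triple $(\A,\iota,\Phi)$ is Hamiltonian if and only if $\Phi(U(\g)^G)=\k$, if and only if its $p$-support is $G$-stable.
\item If $p\ge d_i$ for all $i$, then $\Quant^\g A=\Quant^GA$. The converse holds when $\cO$ is normal.
\end{enumerate}
\end{Theorem}

Thus \eqref{eq:ATW} exhausts the quantizations precisely when $\lambda_j-\lambda_{j+1}\le p$ for all $j$. For the nilpotent cone of $\gl_3$ in characteristic $2$, it gives a $3$-dimensional subspace of an $11$-dimensional space. When $\cO$ is not normal we prove only Theorem~\ref{T:second}, and do not give a parameterisation.

\subsection{Sketch of proof}

Quantizations correspond to ideals $J\subseteq U(\g)$ with $\gr J=I$. After introducing a parameter $\hbar$, these form a conical affine scheme $\cH$, and the $G$-stable ones form a closed subscheme $\cH^G$. The first order deformations of $I$ in $\cH$ are the $\g$-invariant sections of negative degree of the normal bundle of $\O$.

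The main step is to show that each such section is $\sum_ia_i^p\phi_i$, where $\phi_1,\dots,\phi_r$ is a basis of the $G$-invariant sections. Outside type {\sf A} one must exclude contributions from non-trivial local systems on $\O$. We do so by bounding from below the degrees of functions on covers of $\O$.

A normal orbit closure lifts flatly to characteristic zero, where the results of Namikawa and Losev bound $\dim\cH^G$ from below. This forces $\cH^G$ to be an affine space, and $\D$ is its universal family. Finally, the substitution $b_i=\xi(a_i)$ gives a flat family over an affine space which realises each first order deformation exactly once. Such a family is universal.

\subsection{Related works}

Besides \eqref{eq:ATW}, the paper \cite[\S\S7--8]{ATW} treats Hamiltonian quantizations with nilpotent $p$-support for normal orbit closures in other types, and deduces uniqueness for rigid orbits. Its methods rest on finite $W$-algebras. Goodwin, Topley and Westaway \cite{GTW} have since shown that the one-dimensional representations of a modular finite $W$-algebra which are stable under the component group form an affine space, in classical and most exceptional cases. Our proofs do not use $W$-algebras or the results of these two papers. A different class of modular quantizations, the Frobenius constant ones, was introduced in \cite{BK}.

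Over $\C$, the classification of filtered quantizations is due to Losev \cite{Lo}, building on Namikawa \cite{Na1,Na2}. The idea of proving polynomiality by bounding the number of generators by $\dim\fc^{G^e}$, and the Krull dimension from below, comes from Premet and Topley \cite{PT}. The treatment of filtered deformations as deformations of negative weight goes back to Pinkham \cite{Pi}. In exceptional types we use the computations of $\fc$ by de Graaf \cite{dG} and by Premet and Stewart \cite{PS}.

\subsection{Layout of the paper}

Section~\ref{S:prelim} concerns integral forms of orbit closures. Section~\ref{S:quant} proves Theorem~\ref{T:second}(1),(2) and defines $\cH$ and $\cH^G$. Their tangent spaces are computed in Section~\ref{S:cent}, and the classification is completed in Section~\ref{S:class}.

\section{Preliminaries}\label{S:prelim}

\subsection{Nilpotent orbits}

When $G$ is simple, $p$ does not divide the order of the fundamental group of the root system, so nothing above depends on the isogeny class. We take $G=\SO(V)$ or $\Sp(V)$ in types {\sf B}, {\sf C}, {\sf D}, and $G$ adjoint in the exceptional types.

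The following facts can be found in \cite[\S\S2--8]{Ja2}. The centraliser $G^e$ is smooth and $\O\cong G/G^e$. The ring $\k[\O]$ is the normalisation of $A$. Let $\gamma$ be a cocharacter associated to $e$, with grading $\g=\bigoplus_k\g(k)$ and parabolic subgroup $P$. Then $e\in\g(2)$, $G^e\subseteq P$, the orbit $Pe$ is open in $\g(\ge2)$, and $\cO=G\cdot\g(\ge2)$. The centraliser of $\gamma$ in $G^e$ has reductive identity component, and its component group is $\Gamma=G^e/(G^e)^\circ$.

The group $\Gamma$ is the same as over $\C$ \cite{Pr2}. It is trivial for $\GL_N$, it is a $2$-group in types {\sf B}, {\sf C}, {\sf D}, and it is tabulated in \cite[\S8.4]{CM} for the exceptional types. Its order is always prime to $p$.

\subsection{Integral forms}\label{ss:integral}

Let $R$ be the ring of Witt vectors of $\F$. Fix homomorphisms $R\to\F\subseteq\k$ and $R\hookrightarrow\C$. Let $G_R$ be the split form of $G$. The trace form, or the Killing form in exceptional types, identifies $\g_R$ with its dual.

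Nilpotent orbits over $\k$ and $\C$ are classified by the same weighted Dynkin diagrams \cite{Pr2}. So we may assume that $\gamma$ is defined over $R$ and that $e$ is the image of an element of $\g_R(2)$, also denoted $e$. Then $[\g_R(0),e]=\g_R(2)$ by Nakayama's lemma, so the complex orbit $\O_\C$ of $e$ has the same diagram and dimension as $\O$. In particular $[\g_R,e]$ is a direct summand of $\g_R$.

Such an element is called a balanced nilpotent section. Hardesty \cite{Ha} proved that its centraliser $Z\subseteq G_R$ is smooth over $R$, and that the geometric fibres of $Z$ have isomorphic component groups. We need the following consequence (compare \cite{Mc}).

\begin{Lemma}\label{L:points}
The group $Z(R)$ has dense image in $G^e$ and meets every component of $Z_\C$.
\end{Lemma}
\begin{proof}
By Hensel's lemma $Z(R)\to Z(\F)$ is onto, which gives the first claim. The centraliser $L$ of $\gamma$ in $Z$ is smooth and affine, and its fibres have reductive identity components. Hence $L/L^\circ$ is a separated \'etale $R$-group scheme \cite[Proposition~3.1.3]{Co}. Its two geometric fibres have the same order, so it is constant. Its sections lift to $L(R)$, again by Hensel's lemma.
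\end{proof}

Let $I_R$ be the kernel of the homomorphism $S(\g_R)\to R[G_R]$ given by the orbit map of $e$, and put $A_R=S(\g_R)/I_R$. This is a graded domain with a $G_R$-action. It is free over $R$, and $A_R\otimes_R\C=\C[\cO_\C]$.

\begin{Proposition}\label{P:lift}
If $\cO$ is normal, then $A_R\otimes_R\k=A$ and $\cO_\C$ is normal.
\end{Proposition}
\begin{proof}
We may take $\k=\F$. The scheme $X=\Spec A_R$ is the image of the proper morphism $G_R\times^{P_R}\g_R(\ge2)\to\g_R$. Therefore its special fibre has underlying space $\cO$.

We claim that $X$ is smooth over $R$ at the point $\bar e$ of the special fibre. Choose a graded complement $\fv$ to $[\g_R,e]$ and set $Y=X\cap(e+\fv)$. The action map $G_R\times(e+\fv)\to\g_R$ is smooth at $(1,\bar e)$, hence so is its base change $G_R\times Y\to X$. It follows that $Y$ is flat over $R$ at $\bar e$. The generic fibre of $Y$ is the intersection of an orbit closure with its good transverse slice, which is the reduced point $e$. Thus the local ring of $Y$ at $\bar e$ lies between $R$ and its fraction field, and so equals $R$. The claim follows.

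The rest is the argument of Hironaka's lemma. The normalisation $A'$ of $A_R$ is a finite graded $A_R$-module. The ring $A'/pA'$ has no embedded primes. All its components have dimension $\dim\O$, so they dominate $\cO$. Since $A'$ and $A_R$ agree near $\bar e$, there is only one component and it is generically reduced. Hence $A'/pA'$ is a domain, finite and birational over $A$, and so it equals $A$. Nakayama's lemma, applied in each degree, gives $A'=A_R$. Both assertions follow.
\end{proof}

\begin{Remark}
In particular, an orbit closure which is not normal over $\C$ is not normal in good characteristic. This confirms the expectation stated in \cite[\S8]{ATW} for six rigid orbits.
\end{Remark}

\section{Quantizations}\label{S:quant}

\subsection{Quantum comoment maps}

The next lemma is well known for simple groups. We include a proof which also covers $\GL_N$.

\begin{Lemma}\label{L:H2}
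$H^2(\g,\k)=0$.
\end{Lemma}
\begin{proof}
Let $T$ be a maximal torus and $\ft=\Lie T$. A non-zero $T$-weight $\nu$ of $\bigwedge^2\g^*$ is a root or a sum of two non-proportional roots. We have $d\nu\ne0$ on $\ft$. Indeed, for $\GL_N$ some coordinate of $\nu$ is $\pm1$. In types {\sf B}, {\sf C}, {\sf D} the coordinates lie in $\{0,\pm1,\pm2\}$ and $p$ is odd. In exceptional types $\nu$ pairs to $1$, $2$ or $3$ with some coroot, and $p\ge5$.

As $\ft$ acts trivially on cohomology, it is enough to consider a cocycle $\omega$ of weight zero. The cocycle identity for $(h,e_\alpha,e_{-\alpha})$ gives $\omega(\ft,h_\alpha)=0$. For $\alpha$ simple the $h_\alpha$ are independent and span a subspace of codimension at most one in $\ft$. So $\omega(\ft,\ft)=0$, and after subtracting a coboundary we have $\omega(e_\alpha,e_{-\alpha})=0$ for all simple $\alpha$. The radical of a cocycle is a subalgebra. It now contains $\ft$ and the $e_{\pm\alpha}$ with $\alpha$ simple, which generate $\g$. Hence $\omega=0$.
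\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:second}(1)]
The Lie algebra $\A_1$ is a central extension of $A_1$ by $\A_0=\k$. Quantum comoment maps correspond to Lie algebra homomorphisms $\g\to\A_1$ lifting $\g\to A_1$. A lift exists by Lemma~\ref{L:H2}, and two lifts differ by a character of $\g$.
\end{proof}

Since $\gr\Phi$ is surjective, $\Phi$ maps $U(\g)_n$ onto $\A_n$ for every $n$. Therefore, as in \cite[\S3.4]{ATW}, taking kernels gives a bijection
\begin{equation}\label{eq:ideals}
\Quant^\g A\xrightarrow{\ \sim\ }\{\text{two-sided ideals }J\subseteq U(\g)\text{ with }\gr J=I\}.
\end{equation}
Under it $\Quant^GA$ corresponds to the $G$-stable ideals.

\subsection{Central characters and the $p$-support}

Let $\A=U(\g)/J$ with $\gr J=I$. Then $\A$ is a domain, so $\xi^{-1}(J)$ is a prime ideal of $S$. Its zero set $Y\subseteq\g^*$ is the {\em $p$-support} of $\A$. We shall use Premet's theorem (\cite{Pr1}, \cite[\S7]{Ja1}): the dimension of a $\g$-module with $p$-character $\eta$ is divisible by $p^{\frac12\dim G\eta}$.

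\begin{proof}[Proof of Theorem~\ref{T:second}(2)]
If $J$ is $G$-stable then $\gr(\A^G)\subseteq A^G=\k$, and so $\Phi(U(\g)^G)=\k$.

Suppose that $\Phi(U(\g)^G)=\k$. Since $\xi(S^G)\subseteq U(\g)^G$, the variety $Y$ lies in a fibre of $\g^*\to\g^*/\!\!/G$, which is a finite union of orbits. So a dense open subset of $Y$ lies in a single orbit $\O'$. Put $d=\dim\O$ and $Z_p\A=\Phi(Z_p(\g))$. The algebra $\A$ has Gelfand--Kirillov dimension $d$ and is finite over $Z_p\A$, so $\dim Y=d$.

Let $\varrho$ be the rank of $\A$ over $Z_p\A$. Since $\gr Z_p\A\supseteq A^p$, there is a constant $n_0$ with $\varrho\dim A_{\le n/p}\le\dim A_{\le n+n_0}$ for all $n$. Letting $n\to\infty$ gives $\varrho\le p^d$. The fibre of $\A$ at a general $\eta\in Y$ is thus a non-zero algebra of dimension at most $p^d$, and it has a simple module of dimension at most $p^{d/2}$. Premet's theorem gives $\dim\O'\le d$. Hence $Y=\overline{\O'}$ is $G$-stable.

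Finally, suppose that $Y$ is $G$-stable. Then so is the ideal $K=(J\cap Z_p(\g))U(\g)$. As $U(\g)$ is finite over the central subalgebra $Z_p(\g)$, incomparability shows that $J$ is a minimal prime over $K$. The connected group $G$ permutes the finitely many such primes, so it fixes $J$.
\end{proof}

\subsection{The scheme of quantizations}\label{ss:scheme}

The following construction works over $\Lambda=\k$ with the ideal $I$, over $\Lambda=R$ with $I_R$, and over $\Lambda=\C$ with $I_R\otimes_R\C$. Choose homogeneous bases $(f_\alpha)$ of the ideal and $(c_\beta)$ of a graded complement.

For a commutative $\Lambda[\hbar]$-algebra $B$, let $U_B$ be the $B$-algebra generated by $\g_\Lambda$ with relations $xy-yx=\hbar[x,y]$. It has a PBW filtration, with $B$ in degree zero, and adjoint actions of $G$ and $\g$. Fix an ordered basis of $\g_\Lambda$, and write $f\mapsto\hat f$ for the linear map $S(\g_\Lambda)\to U_B$ sending monomials to ordered monomials.

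Let $\cH(B)$ be the set of $\ad(\g)$-stable left ideals $J\subseteq U_B$ with $\gr J=I\otimes B$. These are two-sided, because $xu-ux=\hbar\ad(x)u$. Let $\cH^G(B)$ consist of those which are $G_B$-submodules. For $B=\k$ and $\hbar=1$ we recover $\Quant^\g A$ and $\Quant^GA$, by \eqref{eq:ideals}.

\begin{Lemma}\label{L:represent}
The functors $\cH$ and $\cH^G$ are represented by finitely generated, non-negatively graded $\Lambda[\hbar]$-algebras $\Q_\Lambda$ and $\B_\Lambda$, with $\deg\hbar=1$ and with degree zero part $\Lambda$. Their formation commutes with base change.
\end{Lemma}
\begin{proof}
The $B$-submodules $J$ with $\gr J=I\otimes B$ are exactly the spans of families
$$F_\alpha=\hat f_\alpha+\sum_{\deg c_\beta<\deg f_\alpha}t_{\alpha\beta}\,\hat c_\beta\qquad(t_{\alpha\beta}\in B),$$
and $J$ determines the $t_{\alpha\beta}$. The quotient $U_B/J$ is free on the $\hat c_\beta$. We require that $xF_\alpha$ and $\ad(x)F_\alpha$ vanish in it for $x\in\g_\Lambda$. For $\cH^G$ we require the same of the coefficients of the coaction on $F_\alpha$. These are polynomial equations in $\hbar$ and the $t_{\alpha\beta}$. They are homogeneous for $\deg t_{\alpha\beta}=\deg f_\alpha-\deg c_\beta$, and they hold at the origin. This proves everything except finite generation.

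Take finitely many $f_\alpha$ generating the ideal, and let $B\subseteq\Q_\Lambda$ be the subalgebra generated by $\hbar$ and the corresponding $t_{\alpha\beta}$. The corresponding $F_\alpha$ generate a left ideal $J'\subseteq U_B$ with $\gr J'\supseteq I\otimes B$. So every $\hat f_\alpha$ lies in $J'+\sum_\beta B\hat c_\beta$. Hence all $t_{\alpha\beta}$ lie in $B$, and $B=\Q_\Lambda$. The algebra $\B_\Lambda$ is a quotient of $\Q_\Lambda$.
\end{proof}

The gradings come from rescaling $\g$ and $\hbar$, so they do not depend on the chosen bases. We omit the subscript when $\Lambda=\k$.

Over a field, the {\em tangent space} of $\cH$ or $\cH^G$ will mean the tangent space at the origin of the fibre $\hbar=0$. For $\cH$ it is dual to $\Q_+/(\Q_+^2+\hbar\Q)$. A tangent vector is an ideal
\begin{equation}\label{eq:Jphi}
J_\phi=\{f+\varepsilon\phi(f)\mid f\in I\}+\varepsilon I\subseteq S[\varepsilon],\qquad\varepsilon^2=0,
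\end{equation}
where $\phi:I\to A$ strictly lowers degrees. The subspace $J_\phi$ is an ideal exactly when $\phi$ is $S$-linear, and is stable exactly when $\phi$ is equivariant. So the tangent spaces of $\cH$ and $\cH^G$ are
\begin{equation}\label{eq:tangent}
\Hom_S(I,A)^\g_{<0}\qquad\text{and}\qquad\Hom_S(I,A)^G_{<0}.
\end{equation}

\section{Coadjoint centralisers}\label{S:cent}

In this section $\cO$ need not be normal.

\subsection{The abelianisation}

\begin{Lemma}\label{L:abelianisation}
The group $G^e$ acts on $\fc$ through $\Gamma$, preserving the grading. The graded dimensions of $\fc$ and $\fc^{G^e}$ are the same as over $\C$.
\end{Lemma}
\begin{proof}
We first note that $\dim\fc=\dim\fc_\C$. In types {\sf B}, {\sf C}, {\sf D} this follows from \cite[\S2]{PT}, where $\dim\fc$ is computed from the partition in every characteristic other than $2$. In exceptional types it is proved in \cite{PS}.

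For $\GL_N$, the space $\fc$ is spanned by the elements $e^s_j$, which act as $e^s$ on the $j$th Jordan block and as zero on the others. The commutators of maps between two blocks give the relations $e_i^s=e_j^s$ for $i<j$ and $s\ge\lambda_i-\lambda_j$, where we allow a last block of size zero. There are no other relations. So in every characteristic $\dim\fc(2s)=\#\{j\mid\lambda_j-\lambda_{j+1}>s\}$.

Since $[\g_R,e]$ is a direct summand, the graded $R$-module $\fc_R=\g_R^e/[\g_R^e,\g_R^e]$ has fibres $\fc$ and $\fc_\C$. It is therefore free. The identity component of $Z_\C$ acts trivially on $\fc_\C$, and $Z(R)$ maps onto the component group $\Gamma_\C$ by Lemma~\ref{L:points}. So $\Gamma_\C$ acts on $\fc_R$, preserving the grading. By the same lemma, $G^e$ and $\Gamma_\C$ have the same image in $\GL(\fc)$. As $|\Gamma_\C|$ is invertible in $R$, taking invariants commutes with base change.
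\end{proof}

The weights of $\fc^{G^e}$ are even because $\gamma(-1)\in G^e$. So the degrees $d_i$ are well defined, and for $\GL_N$ they are as stated in the introduction.

\subsection{Functions on covers of the orbit}\label{ss:covers}

We say that $u\in\k[G]$ has {\em weight} $m$ if $u(g\gamma(t))=t^mu(g)$. Elements of degree $j$ in $\k[\O]=\k[G]^{G^e}$ have weight $2j$. The graded domain $\k[G]^{(G^e)^\circ}$ is integral over $A$, so its non-constant homogeneous elements have positive weight. Given a character $\psi:G^e\to\{\pm1\}$, we say that $u$ has {\em type} $\psi$ if $u(gh)=\psi(h)u(g)$ for $h\in G^e$. If $u$ has type $\psi$ and weight $m$, then $u^2\in\k[\O]_m$.

We bound $m$ by restricting $u^2$ to affine spaces. Let $H$ be either $G$, or the subgroup $\SO(V')$ or $\Sp(V')$ for a non-degenerate subspace $V'\subseteq V$ stable under $e$ and $\gamma$. Write $e=e'+e''$, where $e'\in\h=\Lie H$ and $e''$ vanishes on $V'$ (with $e''=0$ if $H=G$). Put $\n=\h(\ge2)$.

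The map $G\times\n\to\cO$, $(g,x)\mapsto g(x+e'')$, is dominant, so it lifts to the normalisation. Thus each $F\in\k[\O]_m$ pulls back to a regular function $(g,x)\mapsto F_g(x)$. A homogeneous equation of integral dependence for $F$ over $A$ shows that $F_g$ is a polynomial of degree at most $m$. Moreover, if a subspace $\n'\subseteq\n$ is stable under a connected subgroup $K\subseteq H$, then
\begin{equation}\label{eq:move}
F_g(x)=F_{gh^{-1}}(hx)\qquad(h\in K,\ x\in\n').
\end{equation}
Indeed, the same equation shows that the right-hand side takes only finitely many values as $h$ varies.

The use of root subgroups in the next proof is in the spirit of \cite{Br}.

\begin{Lemma}\label{L:classical}
Suppose that $H=\Sp(V')$ and $e'$ has one Jordan block, of size $a$, or that $H=\SO(V')$ and $e'$ has two Jordan blocks, of odd sizes $a>b$. If $u\ne0$ has weight $m$ and type $\psi$, where $\psi(-1_{V'})=-1$, then $m\ge a-1$.
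\end{Lemma}
\begin{proof}
Put $F=u^2$, and set $b=0$ in the symplectic case. For $j\equiv a-1\pmod2$, the weight space $V'(j)$ has dimension $2$ if $|j|<b$ and dimension $1$ if $b<|j|<a$. Let $\ell=(a-b-2)/2$. For $1\le i\le\ell$, let $y_i(x)$ be the matrix entry of $x\in\n$ from $V'(a-1-2i)$ to $V'(a+1-2i)$. Let $w$ span $V'(-b-1)$ and put $q(x)=(x^{b+1}w,w)$. This polynomial has degree $b+1$, depends only on the component $x_2\in\h(2)$ of $x$, and does not involve the $y_i$.

{\bf Step 1:} $q$ is squarefree.

In the symplectic case $q$ is linear. In the orthogonal case it is a non-zero multiple of $z_1z_2$, where $z_1,z_2$ are the coordinates of $z=x_2^{(b+1)/2}w$ in an isotropic basis of $V'(0)$. The vector $z$ is a product of generic $2\times2$ matrices applied to a generic column vector. So each $z_i$ has degree at most one in each variable and is squarefree. The two are coprime because the locus $z=0$ has codimension two.

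{\bf Step 2:} for each $g$ we have $F_g=q\,f_g^2$ with $f_g\in\k[\n]$.

Let $v^\pm$ span $V'(\pm(a-1))$, and define $\theta(h)=(hv^+,v^-)$ on $H$ and $\Theta(x)=(x^{a-1}v^-,v^-)$ on $\h$. The operator $(e')^{a-1}$ is a non-zero multiple of $(v^+,-)v^+$. Hence $\Theta(he')=c\,\theta(h)^2$ for some $c\in\k^\times$.

The group $H^{e'}$ is the product of $\{\pm1\}$ and a connected unipotent group, which fixes $v^+$. So $h\mapsto u(gh)\theta(h)$ descends to a function on $He'$. Its square is $c^{-1}F_g\Theta$ on the open subset $He'\cap\n$ of $\n$. On $\n$ the polynomial $\Theta$ is a non-zero multiple of $q\,y_1^2\cdots y_\ell^2$. Therefore $F_gq$ is a square, and the claim follows from Step 1.

{\bf Step 3:} every $F_g$ vanishes on each hyperplane $y_i=0$.

Put $y_{\ell+1}=q$. By Step 2 all $F_g$ vanish where $y_{\ell+1}=0$, and we proceed by descending induction. Let $K\cong\SL_2$ be the subgroup of $H$ corresponding to the simple root with coordinate $y_i$. The hyperplane $\n'=\{y_i=0\}$ is the nilradical of a parabolic subalgebra containing $\Lie K$, so it is $K$-stable.

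The function $y_{i+1}$ is an eigenvector of non-zero weight for the diagonal torus of $K$. Thus, for $x\in\n'$, the function $h\mapsto y_{i+1}(hx)$ on $K$ cannot be a non-zero constant. All units of $\k[\SL_2]$ are constant, so $y_{i+1}(hx)=0$ for some $h$. By \eqref{eq:move} and induction, $F_g(x)=F_{gh^{-1}}(hx)=0$.

To conclude, choose $g$ with $u(g)\ne0$. Then $F_g\ne0$, and $y_1\cdots y_\ell$ divides $f_g$. Hence $m\ge\deg F_g\ge b+1+2\ell=a-1$.
\end{proof}

\begin{Lemma}\label{L:exceptional}
Let $G$ be exceptional. If some $u\ne0$ has weight $2$ and non-trivial type $\psi$, then $\g(k)=0$ for all $k>4$.
\end{Lemma}
\begin{proof}
Take $H=G$ and $F=u^2$, so that $F_g(he)=u(gh)^2$ for $h\in P$. Recall that $P/G^e$ is open in $\n$. The function $h\mapsto u(gh)u(g'h)$ descends to $P/G^e$, so each product $F_gF_{g'}$ is a square. On the other hand a non-zero $F_g$ is not a square, since otherwise $h\mapsto u(gh)$ would be $G^e$-invariant. As $\deg F_g\le2$, the non-zero $F_g$ are squarefree. Hence they are all proportional.

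Consequently the functions $h\mapsto u(gh)$ on $P$ span a line. This line is stable under left translation, so it is spanned by a character $\mu$ of $P$, and $u(gh)=u(g)\mu(h)$. Then $u$ is a highest weight vector in the right regular representation, so $\mu$ is dominant, and $\langle\mu,\gamma\rangle=2$. Being a non-zero dominant element of the root lattice, $\mu$ dominates the highest short root. Twice that root dominates the highest root. So the highest root pairs with $\gamma$ to at most $4$.
\end{proof}

\begin{Proposition}\label{P:vanishing}
Let $s:G\to\fc(k)^*$ be a morphism with $s(gh)=h^{-1}s(g)$ for $h\in G^e$. Suppose that the coordinates of $s$ are $p$th powers and have weight $w$, where $w\le k$ and $w\equiv k\pmod2$. Then $s$ takes values in $(\fc(k)^*)^{G^e}$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{L:abelianisation}, $\fc(k)^*$ is a semisimple $\Gamma$-module. If the assertion fails, then after projecting we may assume that $s$ is non-zero and takes values in a non-trivial simple summand. In particular $\Gamma\ne1$, so $G\ne\GL_N$ and $p$ is odd. The map $s$ is not constant, so a non-zero coordinate is $u^p$ with $u$ of some weight $m\ge1$, and
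$$pm=w\le k.$$

{\em Types {\sf B}, {\sf C}, {\sf D}.} Write $V=V_0\perp V_1\perp\dots\perp V_n$, with summands stable under $e$ and $\gamma$, as follows \cite[\S\S1, 3]{Ja2}. For $i\ge1$, $V_i$ is one Jordan block, of size $a_i$, which is odd for $\SO(V)$ and even for $\Sp(V)$. The space $V_0$ is the sum of the blocks of the other parity. Let $\sigma_i$ act as $-1$ on $V_i$ and as $1$ on the other summands. Then $\sigma_0\in(G^e)^\circ$, and $E=G\cap\langle\sigma_1,\dots,\sigma_n\rangle$ maps onto $\Gamma$. Let $\epsilon_i$ be the character of $E$ on $V_i$.

Decompose $\g^e$ into the pieces $\g^e_{ij}\subseteq\Hom(V_i,V_j)+\Hom(V_j,V_i)$. The group $E$ acts trivially on each $\g_{ii}^e$. For $j\ge1$ the piece $\g^e_{0j}$ maps to zero in $\fc$, since $\sigma_0$ acts on it by $-1$. So $u$ has non-trivial type $\psi=\epsilon_i\epsilon_j$ for some distinct $i,j\ge1$ with $\g_{ij}^e(k)\ne0$. Assuming $a_i\ge a_j$, we get $k\le a_i+a_j-2\le2(a_i-1)$.

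In the symplectic case put $V'=V_i$. In the orthogonal case $E$ consists of the even products of the $\sigma_l$. Since $\psi$ is non-trivial on $E$, there is a third index $l\ge1$, and we put $V'=V_i\perp V_l$. Here $a_l\ne a_i$, for otherwise $\sigma_i\sigma_l$ would lie in a subgroup $\SO_2$ of $G^e$, although $\psi(\sigma_i\sigma_l)=-1$. In both cases Lemma~\ref{L:classical} gives $m\ge a_i-1$. Hence $pm>2m\ge k$, a contradiction.

{\em Exceptional types.} By Lemma~\ref{L:abelianisation}, the weights of $\fc$ are those listed in \cite[Tables~7--11]{dG}. They are all even. So $m$ is even and $k\ge2p$. This means that $k\ge10$, and that $k\ge14$ in type ${\sf E}_8$. The orbits having such a weight and $\Gamma\ne1$ are the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Type of $G$&${\sf F}_4$&${\sf E}_7$&${\sf E}_7$&${\sf E}_8$&${\sf E}_8$\\\hline
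Orbit&${\sf F}_4(a_1)$&${\sf E}_6(a_1)$&${\sf E}_7(a_3)$&${\sf E}_8(a_4)$&${\sf E}_8(a_3)$\\\hline
Largest weight of $\fc$&$10$&$10$&$10$&$14$&$22$\\\hline
\end{tabular}
\end{center}
In each case $|\Gamma|=2$ and $k<4p$. So $m=2$, and $u$ has non-trivial type. This contradicts Lemma~\ref{L:exceptional}, because $\g(k)\ne0$ and $k\ge10$.
\end{proof}

\subsection{First order deformations}

Let $M=\Hom_S(I,\k[\O])$. This graded $G$-module contains $\Hom_S(I,A)$, with equality when $\cO$ is normal.

\begin{Theorem}\label{T:tangent}
The space $M^G$ has a homogeneous basis $\phi_1,\dots,\phi_r$ with $\deg\phi_i=-d_i$, and the same is true over $\C$. Moreover, the following map is a bijection:
$$\bigoplus_{i=1}^r\k[\O]_{<d_i/p}\longrightarrow M^\g_{<0},\qquad(a_i)\longmapsto\sum_ia_i^p\phi_i.$$
\end{Theorem}
\begin{proof}
The module $M$ is the space of sections of the normal bundle of $\O\cong G/G^e$. The conormal space at $e$ is $\{d_ef\mid f\in I\}=[\g,e]^\perp=\g^e$. So the formula
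$$s(g)(d_ef)=\phi(gf)(ge)$$
identifies elements $\phi\in M$ with morphisms $s:G\to(\g^e)^*$ satisfying $s(gh)=h^{-1}s(g)$ for $h\in G^e$. The group $G$ acts by left translation.

Let $\phi$ have degree $n$. Let $f\in I$ have degree $j$ and satisfy $\gamma(t)f=t^lf$. Since $\gamma(t)e=t^2e$, we have $d_ef\in\g^e(k)$ with $k=l+2j-2$. The function $g\mapsto\phi(gf)(ge)$ has weight $l+2(j+n)$. Thus
\begin{equation}\label{eq:weight}
\text{the component of $s$ in $\g^e(k)^*$ has weight $k+2+2n$.}
\end{equation}
The $G$-invariant sections are the constants in $((\g^e)^*)^{G^e}=(\fc^*)^{G^e}$. This space is dual to $\fc^{G^e}$ by Lemma~\ref{L:abelianisation}. Now \eqref{eq:weight} gives the first assertion, and the argument applies over $\C$ as well.

A section $s$ is $\g$-invariant exactly when $ds=0$, that is, when its coordinates are $p$th powers. In that case, differentiating $s(gh)=h^{-1}s(g)$ shows that $s$ takes values in $((\g^e)^*)^{\g^e}=\fc^*$. If also $n<0$, then by \eqref{eq:weight} each component of $s$ satisfies the hypotheses of Proposition~\ref{P:vanishing}. So $s$ takes values in $(\fc^*)^{G^e}$. Hence $\phi=\sum_ia_i^p\phi_i$ for unique $a_i\in\k[G]^{G^e}$, and each non-zero $a_i$ is homogeneous with $p\deg a_i-d_i=n<0$. Conversely, all such sums are $\g$-invariant.
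\end{proof}

\begin{Corollary}\label{C:automatic}
If $p\ge d_i$ for all $i$, then $\Quant^\g A=\Quant^GA$.
\end{Corollary}
\begin{proof}
The adjoint action induces an action of $G$ on $\cH$ which commutes with rescaling. So $G$ acts rationally on $\Q$ by graded $\k[\hbar]$-algebra automorphisms. By \eqref{eq:tangent} and Theorem~\ref{T:tangent}, the tangent space of $\cH$ lies in $M^G$. Given a torus $T\subseteq G$, we can therefore choose $T$-invariant generators of $\Q$. As $G$ is generated by its tori, it acts trivially on $\cH$.
\end{proof}

\section{Classification of quantizations}\label{S:class}

In this section $\cO$ is normal.

\subsection{Hamiltonian quantizations}

By Proposition~\ref{P:lift}, $\cO_\C$ is normal. It is therefore a conical symplectic singularity \cite{Be}. Put $A_\C=\C[\cO_\C]$. Attached to such a singularity are a vector space $\fP$ and a finite reflection group $W$ acting on it, with the following properties.
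\begin{itemize}
\item[(N)] The Poisson deformation functor of $A_\C$ is pro-represented by the completion at $0$ of the affine space $\fP/W$ \cite{Na1,Na2}. In particular, first order Poisson deformations form a vector space of dimension $\dim\fP$.
\item[(L)] There is a filtered $\C[\fP]$-algebra $\A_\fP$, with $\fP^*$ in degree $1$, such that $\gr\A_\fP$ is a flat graded Poisson deformation of $A_\C$ over $\fP$. Its specialisations at points of $\fP$ are filtered quantizations of $A_\C$. Two of them are isomorphic if and only if the points are $W$-conjugate \cite[\S3]{Lo}.
\end{itemize}

\begin{Lemma}\label{L:complex}
The Krull dimension of $\B_\C$ is at least $r+1$.
\end{Lemma}
\begin{proof}
We work over $\C$. Let $\delta=\dim\g/[\g,\g]$, which is $1$ for $\GL_N$ and $0$ otherwise.

{\bf Step 1:} $r\le\dim\fP+\delta$.

For $\phi\in M^G$ the ideal $J_\phi$ of \eqref{eq:Jphi} is Poisson. So $\phi\mapsto S[\varepsilon]/J_\phi$ is a linear map from $M^G$ to the space of first order Poisson deformations of $A_\C$. If $\phi$ lies in its kernel, then $J_\phi$ is the kernel of a Poisson homomorphism $S[\varepsilon]\to A_\C[\varepsilon]$ given on $\g$ by $x\mapsto x+\varepsilon\tau(x)$. Here $\tau:\g\to A_\C$ is a $1$-cocycle.

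The $\g$-module $A_\C$ is semisimple with invariants $\C$, so $H^1(\g,A_\C)=(\g/[\g,\g])^*$. After composing with a Poisson automorphism $1+\varepsilon\{a,-\}$, we may assume that $\tau$ is a character of $\g$. Then $\phi$ is the restriction to $I$ of the directional derivative $-\partial_\tau$. So the kernel has dimension at most $\delta$, and the claim follows from (N) and Theorem~\ref{T:tangent}.

{\bf Step 2:} $\dim\B_\C\ge\dim\fP+\delta+1$.

The first filtered piece of $\A_\fP$ is a central extension of the simple Lie algebra $(A_\C)_1=[\g,\g]$, so it splits. Let $B=\C[\fP]$ and $\A_B=\A_\fP$ if $\delta=0$. If $\delta=1$, adjoin to both a central variable of degree $1$, and send the identity matrix to it. Taking $\hbar=1$, we obtain a homomorphism $U_B\to\A_B$.

The graded $B$-module $\gr\A_B$ is free with fibre $A_\C$, so $\A_B$ is free on the images of the $\hat c_\beta$. Since $f_\alpha$ vanishes in $A_\C$, the image of $\hat f_\alpha$ is a $B$-combination of those with $\deg c_\beta<\deg f_\alpha$. So the kernel belongs to $\cH(B)$, which equals $\cH^G(B)$ in characteristic zero. The resulting morphism from $\Spec B$ to the fibre $\hbar=1$ of $\cH^G$ has finite fibres, by (L). Finally, the grading identifies the locus $\hbar\ne0$ with the product of that fibre and $\C^\times$.
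\end{proof}

\begin{Proposition}\label{P:hamiltonian}
We have $\B=\k[\hbar,b_1,\dots,b_r]$, a polynomial algebra with $\deg b_i=d_i$.
\end{Proposition}
\begin{proof}
By \eqref{eq:tangent} and Theorem~\ref{T:tangent}, the tangent space of $\cH^G$ has basis $\phi_1,\dots,\phi_r$. Choose homogeneous $b_i\in\B$ lifting the dual basis. Then $\deg b_i=d_i$, and $\hbar,b_1,\dots,b_r$ generate $\B$.

Proposition~\ref{P:lift} and Lemma~\ref{L:represent} give $\B=\B_R\otimes_R\k$ and $\B_\C=\B_R\otimes_R\C$. The graded pieces of $\B_R$ are finitely generated $R$-modules, so $\dim_\k\B_n\ge\dim_\C(\B_\C)_n$ for all $n$. By Lemma~\ref{L:complex}, $\B$ has Krull dimension at least $r+1$. Hence its $r+1$ generators are algebraically independent.
\end{proof}

Let $\mathcal J\in\cH^G(\B)$ be the universal ideal, and define
$$\D_\hbar=U_\B/\mathcal J,\qquad\D=\D_\hbar/(\hbar-1).$$
The algebra $\D_\hbar$ is graded, with $\g$ in degree $1$ and $\B$ carrying its own grading. It is free over $\B$ on the $\hat c_\beta$. By the choice of the $b_i$, for $f\in I$ we have
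\begin{equation}\label{eq:firstorder}
f+\sum_ib_i\phi_i(f)=0\qquad\text{in }\D_\hbar/(\hbar,\ b_ib_j\mid1\le i,j\le r).
\end{equation}

\subsection{Substituting elements of the $p$-centre}

Let $\xi_\hbar:S\to U_{\k[\hbar]}$ be the $p$-semilinear ring homomorphism with $\xi_\hbar(x)=x^p-\hbar^{p-1}x^{[p]}$ for $x\in\g$. Its values are central and killed by $\ad(\g)$. It multiplies degrees by $p$, and $\xi_\hbar(a)\equiv a^p$ modulo $\hbar$.

For each pair $(i,\beta)$ with $p\deg c_\beta<d_i$, introduce a central variable $z_{i\beta}$ of degree $d_i-p\deg c_\beta$. Put
$$\Q'=\k[\hbar,z_{i\beta}],\qquad b_i'=b_i-\sum_\beta z_{i\beta}\,\xi_\hbar(c_\beta),\qquad\D'=\D_\hbar[z_{i\beta}]/(b_1',\dots,b_r').$$
Each $b_i'$ is central, homogeneous of degree $d_i$, and killed by $\ad(\g)$.

\begin{Lemma}\label{L:flat}
The map $U_{\Q'}\to\D'$ is surjective and its kernel lies in $\cH(\Q')$. The corresponding homomorphism $\rho:\Q\to\Q'$ is graded.
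\end{Lemma}
\begin{proof}
The elements $\hbar,z_{i\beta},b_i'$ generate the same ideal of $\D_\hbar[z_{i\beta}]$ as $\hbar,z_{i\beta},b_i$, and the quotient is $A$. By induction on degree, $\D_\hbar[z_{i\beta}]$ is spanned by the products of the $\hat c_\beta$ with monomials in $\hbar,z_{i\beta},b_i'$. With $b_i$ in place of $b_i'$ these products form a basis. Comparing their number in each degree, we see that they form a basis with $b_i'$ too.

Thus $\D'$ is free over $\Q'$ on the $\hat c_\beta$, and $\D'/\Q'_+\D'=A$. In $\D'$ we therefore have $\hat f_\alpha=-\sum_\beta t'_{\alpha\beta}\hat c_\beta$, where $t'_{\alpha\beta}\in\Q'_+$ is homogeneous of degree $\deg f_\alpha-\deg c_\beta$. So the kernel has associated graded ideal $I\otimes\Q'$. It is $\ad(\g)$-stable because $\ad(\g)$ acts on $\D'$. Finally $\rho(t_{\alpha\beta})=t'_{\alpha\beta}$, so $\rho$ is graded.
\end{proof}

\begin{Theorem}\label{T:universal}
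The homomorphism $\rho:\Q\to\Q'$ is an isomorphism.
\end{Theorem}
\begin{proof}
We compute its effect on tangent spaces. Specialise $\hbar\mapsto0$ and $z_{i\beta}\mapsto\varepsilon v_{i\beta}$, where $v_{i\beta}\in\k$. In the resulting specialisation of $\D'$ we have $b_i=\varepsilon\sum_\beta v_{i\beta}c_\beta^p$, and hence $b_ib_j=0$. By \eqref{eq:firstorder},
$$f+\varepsilon\sum_{i,\beta}v_{i\beta}\,c_\beta^p\,\phi_i(f)=0\qquad(f\in I).$$
So the tangent map sends $(v_{i\beta})$ to $\sum v_{i\beta}c_\beta^p\phi_i$. It is bijective by Theorem~\ref{T:tangent}, since $A=\k[\O]$.

Dually, $\rho$ induces an isomorphism $\Q_+/(\Q_+^2+\hbar\Q)\to\Q'_+/((\Q'_+)^2+\hbar\Q')$. Hence $\rho$ is surjective, and $\Q$ is generated by as many elements as there are variables in the polynomial ring $\Q'$. It follows that $\rho$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{eq:ideals} and Theorem~\ref{T:universal}, the specialisations $\hbar\mapsto1$, $z_{i\beta}\mapsto v_{i\beta}\in\k$ of $\D'$ give each element of $\Quant^\g A$ exactly once. Put $a_i=\sum_\beta v_{i\beta}^{1/p}c_\beta$. This runs over $A_{<d_i/p}$, and the specialisation is $\D/(b_i-\xi(a_i)\mid1\le i\le r)$. This proves (1).

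The constant tuples give the fibres of $\D$ over $\Spec\k[b_1,\dots,b_r]$. By Proposition~\ref{P:hamiltonian} these are precisely the elements of $\Quant^GA$. Together with the injectivity in (1), this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:second}(3)]
The first assertion is Corollary~\ref{C:automatic}. If $\cO$ is normal and $d_i>p$ for some $i$, take $0\ne a_i\in A_1$ in Theorem~\ref{T:main}.
\end{proof}

\begin{Example}
Let $\cO$ be the nilpotent cone of $\gl_N$, with degrees $1,\dots,N$. Let $C_1,\dots,C_N\in U(\g)^G$ be the Capelli elements. Their symbols, the coefficients of the characteristic polynomial, form a regular sequence generating $I$. So the Rees algebra of $U(\g)$ is a family in $\cH^G$ over $\k[\hbar,C_1,\dots,C_N]$. Its tangent map is injective, hence bijective. We may therefore take $\D=U(\g)$ and $b_i=C_i$, and the quantizations are the algebras
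$$U(\gl_N)/\big(C_i-\xi(a_i)\mid1\le i\le N\big),\qquad a_i\in A_{<i/p}.$$
All of them are Hamiltonian if and only if $p\ge N$. For $N=3$ and $p=2$ the relations are
$$C_1=\alpha_1,\qquad C_2=\alpha_2,\qquad C_3=\alpha_3+x^2-x^{[2]},$$
where $\alpha_i\in\k$ and $x$ runs over a complement to the scalar matrices in $\gl_3$. The quotient is Hamiltonian only for $x=0$.
\end{Example}

\begin{thebibliography}{GTW}

\bibitem[ATW]{ATW} F.~Ambrosio, L.~Topley and M.~Westaway, {\em Quantization of nilpotent coadjoint $\GL_N$-orbit closures in positive characteristics}, arXiv:2604.21597.

\bibitem[Be]{Be} A.~Beauville, {\em Symplectic singularities}, Invent. Math. {\bf 139} (2000), 541--549.

\bibitem[BK]{BK} R.~Bezrukavnikov and D.~Kaledin, {\em Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. {\bf 21} (2008), 409--438.

\bibitem[Br]{Br} B.~Broer, {\em Line bundles on the cotangent bundle of the flag variety}, Invent. Math. {\bf 113} (1993), 1--20.

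\bibitem[CM]{CM} D.~Collingwood and W.~McGovern, {\em Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Co]{Co} B.~Conrad, {\em Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panor. Synth\`eses {\bf 42/43} (2014), 93--444.

\bibitem[dG]{dG} W.~de Graaf, {\em Computations with nilpotent orbits in SLA}, arXiv:1301.1149.

\bibitem[Do]{Do} S.~Donkin, {\em The normality of closures of conjugacy classes of matrices}, Invent. Math. {\bf 101} (1990), 717--736.

\bibitem[GTW]{GTW} S.~Goodwin, L.~Topley and M.~Westaway, {\em Parabolic induction for modular finite $W$-algebras}, arXiv:2606.21280.

\bibitem[Ha]{Ha} W.~Hardesty, {\em On the centralizer of a balanced nilpotent section}, arXiv:1810.06157.

\bibitem[Ja1]{Ja1} J.~C.~Jantzen, {\em Representations of Lie algebras in prime characteristic}, in: Representation theories and algebraic geometry, Kluwer, 1998, 185--235.

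\bibitem[Ja2]{Ja2} J.~C.~Jantzen, {\em Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. {\bf 228}, Birkh\"auser, 2004, 1--211.

\bibitem[Lo]{Lo} I.~Losev, {\em Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. {\bf 28} (2022); arXiv:1605.00592.

\bibitem[Mc]{Mc} G.~McNinch, {\em The centralizer of a nilpotent section}, Nagoya Math. J. {\bf 190} (2008), 129--181.

\bibitem[Na1]{Na1} Y.~Namikawa, {\em Poisson deformations of affine symplectic varieties}, Duke Math. J. {\bf 156} (2011), 51--85.

\bibitem[Na2]{Na2} Y.~Namikawa, {\em Poisson deformations of affine symplectic varieties, II}, Kyoto J. Math. {\bf 50} (2010), 727--752.

\bibitem[Pi]{Pi} H.~Pinkham, {\em Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque {\bf 20} (1974).

\bibitem[Pr1]{Pr1} A.~Premet, {\em Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. {\bf 121} (1995), 79--117.

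\bibitem[Pr2]{Pr2} A.~Premet, {\em Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra {\bf 260} (2003), 338--366.

\bibitem[PS]{PS} A.~Premet and D.~Stewart, {\em Rigid orbits and sheets in reductive Lie algebras over fields of prime characteristic}, J. Inst. Math. Jussieu {\bf 17} (2018), 583--613.

\bibitem[PT]{PT} A.~Premet and L.~Topley, {\em Derived subalgebras of centralisers and finite $W$-algebras}, Compos. Math. {\bf 150} (2014), 1485--1548.

\end{thebibliography}

\end{document}
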